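\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{booktabs,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{\mathsf u}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\title{\bf Common summands and the asymptotic complexity of\\ exclusive-or sums of products}
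\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exclusive-or sum of products (ESOP) writes a Boolean function as a sum modulo two of conjunctions of literals. The number $L(n)$ of conjunctions needed in the worst case for $n$ variables is the covering radius of a tensor product code. It is also the maximum rank of a $2\times\cdots\times2$ tensor over $\F$. We determine its leading term by proving that $L(n)\sim 2^n/(n\log_2\frac32)$. More generally, for fixed $k\ge2$ we show that the maximum rank of a $t\times k\times\cdots\times k$ tensor over $\F$, with $n$ factors of size $k$, is asymptotic to $tk^n/(t+n\log_2\frac{2^k-1}{k})$, uniformly in $t$. Thus all generalized covering radii of the associated codes asymptotically meet the counting bound. A common-summand argument reduces the worst case to an average case, which is treated by entropy estimates derived from the polynomial Freiman--Ruzsa theorem.
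\end{abstract}

\section{Introduction}

Many questions about short representations are covering problems for linear codes. Let $X$ be a spanning set of a finite vector space, and use its elements as the columns of a parity-check matrix. The covering radius of the resulting code is the least $r$ such that every vector is a linear combination of at most $r$ elements of $X$. Counting these combinations gives a lower bound on $r$. For an explicit set $X$, it is usually hard to decide whether this bound is asymptotically attained.

Exclusive-or sums of products are a classical instance. A \emph{product} in the Boolean variables $x_1,\ldots,x_n$ is a function $y_1\cdots y_n$ with $y_i\in\{1,x_i,\bar x_i\}$. Let $L(n)$ be the least $r$ such that every function $\{0,1\}^n\to\F$ is a sum modulo two of at most $r$ products. This is the Shannon function of ESOPs, also called polynomial normal forms. It measures the worst-case size of AND--EXOR programmable logic arrays \cite{SB}. Its study goes back to Even, Kohavi, and Paz \cite{EKP}, and counting gives $L(n)=\Omega(2^n/n)$. Kirichenko \cite{Kir} proved that $L(n)<2^{n+1}(1+\log_2n)/n$ by a reduction to a covering problem in the Boolean cube. Combining this reduction with the asymmetric covering codes of Cooper, Ellis, and Kahng \cite{CEK} gives $L(n)=O(2^n/n)$. These are the best earlier asymptotic bounds known to us. They leave open whether $nL(n)/2^n$ converges and, if so, to what limit.

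The products are exactly the rank-one tensors in $(\F^2)^{\otimes n}$, so $L(n)$ is a maximum tensor rank. Over the real and complex numbers, Blekherman and Teitler \cite{BT} bounded the maximum rank by twice the generic rank. Recently, Buczy\'nski and Micha\l ek \cite{BM} showed that the maximum rank of $n\times n\times n$ tensors is $n^2/3+O(n^{3/2})$ over the reals and over algebraically closed fields. These results rely on generic ranks and do not apply over $\F$. For that field, Yang \cite{Yang} has determined the maximum rank in some small formats.

The generalized covering radii of Elimelech, Firer, and Schwartz \cite{EFS} ask for one set of columns that generates $t$ given syndromes. In the present setting they measure multi-output ESOPs with shared products. Li, Li, Luo, and Sun \cite{LLLS} bounded these radii for generalized Zetterberg codes by a common-summand argument. They find one column whose subtraction turns each vector in a suitable basis of the target subspace into a sum of two columns. The cost of that column is paid once, which gives $2t+1$ in place of $3t$. Shared columns are also used for BCH codes in \cite{XY,BZ,XYZ}.

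We apply this idea to tensor rank over $\F$. The common summand is now a whole tensor, and the targets that share it are slices of a single tensor. All logarithms are to base two. Fix $k\ge2$, and put
\[
 M=2^k-1,\qquad \lambda=\log\frac Mk,\qquad
 B_t(n)=\frac{tk^n}{t+\lambda n}.
\]
Let $X_n$ be the set of the $M^n$ rank-one tensors in $(\F^k)^{\otimes n}$, and let $\C_n=\C_n(k)$ be the binary code whose parity-check columns are the elements of $X_n$. Its $t^{\rm th}$ generalized covering radius $\rho_t(\C_n)$ is the maximum rank of a tensor in $\F^t\otimes(\F^k)^{\otimes n}$; see Section~\ref{sub:radii}. Our main result determines the whole hierarchy asymptotically.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\eps<1$. There is $n_0=n_0(k,\eps)$ such that the following statements hold for all $n\ge n_0$ and all $t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The proportion of tensors in $\F^t\otimes(\F^k)^{\otimes n}$ of rank at most $(1-\eps)B_t(n)$ is at most $2^{-\eps tk^n/2}$.
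\item Every tensor in $\F^t\otimes(\F^k)^{\otimes n}$ has rank at most $(1+\eps)B_t(n)$.
\end{enumerate}
In particular, $\rho_t(\C_n)=(1+o(1))B_t(n)$ as $n\to\infty$, uniformly in $t$.
\end{theorem}

Part (i) is the standard counting bound, and part (ii) is the new assertion. Its main ingredient is the following theorem. It says that a random sum of rank-one tensors retains almost all the entropy of its summands, as long as that entropy is a small constant fraction of the dimension. For $0<p\le1/2$, let $\xi=\xi_{t,p}$ be the random vector in $\F^t$ that is zero with probability $1-p$ and is otherwise uniform on $\F^t\setminus\{0\}$.

\begin{theorem}\label{thm:entropy}
For every $k\ge2$ and $0<\eps<1$ there is $\alpha\in(0,1/2]$ with the following property. Let $m,t\ge1$ and $0<p\le1/2$, and let $\xi_x$, $x\in X_m$, be independent copies of $\xi=\xi_{t,p}$. If $M^mH(\xi)\le\alpha tk^m$, then
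\[
 H\Bigl(\sum_{x\in X_m}\xi_x\otimes x\Bigr)\ge(1-\eps)M^mH(\xi).
\]
\end{theorem}

Finally, let $L_t(n)$ be the least $r$ such that any $t$ Boolean functions of $n$ variables have ESOPs that use at most $r$ distinct products altogether. Thus $L_1(n)=L(n)$.

\begin{theorem}\label{thm:esop}
As $n\to\infty$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
 L(n)=(1+o(1))\frac{2^n}{n\log\frac32}=(1.7095\ldots+o(1))\frac{2^n}{n},
\]
and the shortest ESOP of almost every Boolean function has this length.
\item Uniformly in $t\ge1$, we have $L_t(n)=(1+o(1))\,t2^n/(t+n\log\frac32)$. In particular, $L_n(n)=(1+o(1))\,2^n/\log3$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares these results with the earlier bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{Bounds for ESOPs and for maximum tensor rank over $\F$}\label{tab:results}
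\begin{tabular}{llll}
\toprule
Quantity & Condition & Estimate & Ref.\\
\midrule
$L(n)$ & $n\to\infty$ & $\Omega(2^n/n)$ & \cite{EKP}\\
$L(n)$ & $n\to\infty$ & $O(2^n/n)$ & \cite{Kir,CEK}\\
\midrule
$L(n)$ & $n\to\infty$ & $\sim2^n/(n\log\frac32)$ & Thm.~\ref{thm:esop}(i)\\
$L_t(n)$ & $n\to\infty$, any $t$ & $\sim t2^n/(t+n\log\frac32)$ & Thm.~\ref{thm:esop}(ii)\\
$\rho_t(\C_n(k))$ & $k$ fixed, $n\to\infty$, any $t$ & $\sim tk^n/(t+n\log\frac{2^k-1}{k})$ & Thm.~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

The average-case analysis builds on several known ideas. The one deep result we quote is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT}. We also adapt the fibring identity and the Balog--Szemer\'edi--Gowers step from their proof. Abbe, Sandon, Shashkov, and Viazovska \cite{ASSV} combined that theorem with symmetry to prove a polarization result for Reed--Muller codes, and Lemma~\ref{lem:growth} follows their approach. Proposition~\ref{prop:loss} is a quantitative counterpart, for invariant distributions, of Cohen's theorem on moderate doubling \cite{Cohen}. In Proposition~\ref{prop:average} we use Ar\i kan's polar transform \cite{Arikan}, with a potential function as in \cite{BGNRS}.

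Section~\ref{sec:prelim} collects the background on tensor rank and entropy. Section~\ref{sec:bounds} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:entropy}, which is proved independently in Section~\ref{sec:entropy}. Section~\ref{sec:boolean} specializes to Boolean functions, and Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are over $\F$, and all random variables take finitely many values. We write $[k]=\{1,\ldots,k\}$ and $P=\F^k\setminus\{0\}$. The standard basis of $\F^k$ is $e_1,\ldots,e_k$. For $w\in[k]^s$ we put $e_w=e_{w_1}\otimes\cdots\otimes e_{w_s}$.

\subsection{Tensor rank and generalized covering radii}\label{sub:radii}

We have $X_n=\{c_1\otimes\cdots\otimes c_n:c_i\in P\}$, and these $M^n$ tensors are distinct. For a given $t\ge1$, put
\[
 V_n=\F^t\otimes(\F^k)^{\otimes n},\qquad \dim V_n=tk^n.
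\]
The \emph{rank} $\rk T$ of $T\in V_n$ is the least number of tensors $a\otimes x$, with $a\in\F^t$ and $x\in X_n$, whose sum is $T$. It is subadditive. It is at most the Hamming weight $\wt T$ in the standard basis, since every standard basis vector has rank one.

Regard $T$ as a $t$-tuple $(f_1,\ldots,f_t)$ of elements of $(\F^k)^{\otimes n}$. Then $\rk T$ is the least size of a subset of $X_n$ whose span contains all the $f_i$. Hence the generalized covering radius of \cite{EFS} is
\begin{equation}\label{eq:rho}
 \rho_t(\C_n)=\max_{T\in V_n}\rk T\le k^n.
\end{equation}
We use~\eqref{eq:rho} as the definition also when $t$ exceeds the redundancy $k^n$.

Every $T\in V_{m+s}$ is uniquely of the form $T=\sum_{w\in[k]^s}T_w\otimes e_w$. We call the tensors $T_w\in V_m$ its \emph{slices}. If $T'\in V_m$ and $x\in X_s$, then $\rk(T'\otimes x)\le\rk T'$.

The group $G_n=\GL_t(\F)\times\GL_k(\F)^n$ acts irreducibly on $V_n$. Indeed, each general linear group spans the corresponding matrix algebra, so the image of $G_n$ spans $\operatorname{End}(V_n)$.

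\subsection{Entropy and Ruzsa distance}

We write $H$ for Shannon entropy in bits. The following facts are standard; see \cite{Tao} and \cite[Appendix~A]{GGMT}. If each of $X$ and $Y$ determines $W$, then
\begin{equation}\label{eq:submod}
 H(X,Y)+H(W)\le H(X)+H(Y).
\end{equation}
If $X,Y,W$ are independent random vectors, then $H(X)\le H(X+Y)\le H(X)+H(Y)$, and
\begin{equation}\label{eq:KV}
 H(X+Y+W)-H(X+Y)\le H(X+W)-H(X).
\end{equation}
Conditional versions follow by averaging. The \emph{Ruzsa distance} is
\[
 d[X;Y]=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is symmetric and satisfies the triangle inequality. For a subspace $F$, let $\pi_F$ be the quotient map and let $\uni_F$ be uniform on $F$. Since $H(X+\uni_F)=H(\pi_FX)+\dim F$ for independent summands,
\begin{equation}\label{eq:dist}
 d[X;\uni_F]=H(\pi_FX)+\tfrac12\dim F-\tfrac12H(X).
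\end{equation}
As $0\le H(\pi_FX)$ and $H(X)\le H(\pi_FX)+\dim F$, this implies
\begin{equation}\label{eq:dist2}
 H(\pi_FX)\le2d[X;\uni_F],\qquad \dim F\le H(X)+2d[X;\uni_F].
\end{equation}

\begin{theorem}[{\cite[Theorem~1.8]{GGMT}}]\label{thm:PFR}
For any random vectors $X,Y$ in $\F^N$ there is a subspace $F\le\F^N$ such that
$d[X;\uni_F]+d[Y;\uni_F]\le11\,d[X;Y]$.
\end{theorem}

We only need the case $X=Y$, which gives $d[X;\uni_F]\le\frac{11}2d[X;X]$. We also use a weak form of Marton's coupling inequality \cite{Marton}.

\begin{lemma}\label{lem:marton}
Let $U$ be a random vector in $\F^D$ with $H(U)\ge D-\Delta$. Then $U$ can be coupled with a uniform vector $x\in\F^D$ so that $\E\wt(U+x)\le\sqrt{D\Delta}$.
\end{lemma}

\begin{proof}
Generate the coordinates in order. Let $p_i$ be the conditional probability that $U_i=1$, given $U_1,\ldots,U_{i-1}$. Couple $U_i$ with a fair bit $x_i$, independent of the past, so that they differ with probability $|p_i-\frac12|$. Pinsker's inequality gives $\E|p_i-\frac12|^2\le1-H(U_i\mid U_1,\ldots,U_{i-1})$. These bounds sum to at most $\Delta$, and the Cauchy--Schwarz inequality finishes the proof.
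\end{proof}

\subsection{Invariant sources}\label{sub:sources}

Let $V$ be a space of dimension $N\ge1$, and let $G$ be a group acting linearly and irreducibly on $V$.

\begin{definition}
A \emph{source} $\bA=(A\mid Z)$ consists of a random vector $A\in V$ and a finite, possibly empty, tuple $Z$ of random vectors in $V$, such that $(gA,gZ)$ has the same law as $(A,Z)$ for every $g\in G$. Its entropy is $H(\bA)=H(A\mid Z)$. We write $A_z$ for $A$ conditioned on $Z=z$.
\end{definition}

From two independent copies $(A_1\mid Z_1)$ and $(A_2\mid Z_2)$ of $\bA$ we form the sources
\[
 \bA^+=(A_1+A_2\mid Z_1,Z_2),\qquad \bA^-=(A_1\mid A_1+A_2,Z_1,Z_2).
\]
By the chain rule,
\begin{equation}\label{eq:conserve}
 H(\bA^+)+H(\bA^-)=2H(\bA),\qquad H(\bA^-)\le H(\bA)\le H(\bA^+).
\end{equation}

Irreducibility enters only through the next lemma, which is proved by the usual Harder--Narasimhan argument.

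\begin{lemma}\label{lem:semistable}
For every source $\bA=(A\mid Z)$ and every subspace $F\le V$,
\[
 H(A\mid\pi_FA,Z)\le\frac{\dim F}{N}\,H(\bA).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\phi(F)=H(\bA)-H(\pi_FA\mid Z)$. Then $\phi(0)=0$, $\phi(V)=H(\bA)$, and $\phi(gF)=\phi(F)$ for $g\in G$. The pair $(\pi_FA,\pi_{F'}A)$ determines $\pi_{F\cap F'}A$, and each of its members determines $\pi_{F+F'}A$. So~\eqref{eq:submod} gives
\[
 \phi(F+F')+\phi(F\cap F')\ge\phi(F)+\phi(F').
\]
Let $\mu$ be the maximum of $\phi(F)/\dim F$ over $F\ne0$. By this inequality, the subspaces with $\phi(F)=\mu\dim F$ are closed under sums. The sum of all of them is nonzero and $G$-invariant, so it is $V$. Hence $\mu=H(\bA)/N$.
\end{proof}

\begin{lemma}\label{lem:growth}
Every source satisfies
$H(\bA^+)-H(\bA)\ge\frac1{24}\min\{H(\bA),N-H(\bA)\}$.
\end{lemma}

\begin{proof}
Put $\delta=H(\bA^+)-H(\bA)=\E_{z,z'}d[A_z;A_{z'}]$, where $z,z'$ are independent samples of $Z$. Choose $z_0$ with $\E_zd[A_z;A_{z_0}]\le\delta$. The triangle inequality gives $d[A_{z_0};A_{z_0}]\le2\delta$. By Theorem~\ref{thm:PFR}, there is a subspace $F$ with $d[A_{z_0};\uni_F]\le11\delta$, and therefore $\E_zd[A_z;\uni_F]\le12\delta$. Put $h=H(\bA)/N$ and $f=\dim F/N$. By~\eqref{eq:dist} and Lemma~\ref{lem:semistable},
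\[
 \frac{12\delta}{N}\ge(1-f)h+\frac{f-h}2=\frac{(1-f)h+f(1-h)}2\ge\frac{\min\{h,1-h\}}2.\qedhere
\]
\end{proof}

\section{Upper and lower bounds on the generalized covering radii}\label{sec:bounds}

This section proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:entropy}. After the counting bound, we show that a common summand converts a cheap way of matching some slices of a \emph{random} tensor into a recursion for the \emph{maximum} rank. We then construct such a matching for a constant fraction of the slices.

\subsection{Counting lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $r_0=(1-\eps)B_t(n)$ and $r=\lfloor r_0\rfloor$. We have $k^n/(1+\lambda n)\le B_t(n)\le k^n$, so $1\le r\le M^n$ for large $n$. A tensor of rank at most $r$ is a $t$-tuple of vectors in the span of some $r$-subset of $X_n$. The number of such tensors is therefore at most
\[
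 \binom{M^n}{r}2^{tr}\le\Bigl(\frac{\mathrm e\,2^tM^n}{r}\Bigr)^{r}\le\Bigl(\frac{\mathrm e\,2^tM^n}{r_0}\Bigr)^{r_0}.
\]
The last step holds because the middle expression increases with $r$ on $(0,M^n]$. The logarithm of the right-hand side is at most
\[
 r_0\Bigl(t+\lambda n+\log\frac{\mathrm e(1+\lambda n)}{1-\eps}\Bigr)
 =(1-\eps)tk^n\Bigl(1+O\Bigl(\frac{\log n}n\Bigr)\Bigr),
\]
where the implied constant depends only on $k$ and $\eps$. For large $n$ this is at most $(1-\eps/2)tk^n$. Since $|V_n|=2^{tk^n}$, the assertion follows.
\end{proof}

\subsection{Upper bound}

Let $m,s\ge1$ and $I\subseteq[k]^s$. For $T\in V_{m+s}$, write $T_I=(T_w)_{w\in I}\in V_m^I$. Define
\[
 \tau_I(x)=\min\{\rk T:T\in V_{m+s},\ T_I=x\}\qquad(x\in V_m^I).
\]
Thus $\tau_I(x)$ is the cost of matching the slices in $I$, with no condition on the other slices. Let $\bar\tau_I$ be the average of $\tau_I$ over $V_m^I$.

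\begin{proposition}\label{prop:common}
For all $m,s,t\ge1$ and $I\subseteq[k]^s$,
\[
 \rho_t(\C_{m+2s})\le(k^s+1)\,\bar\tau_I+k^s(k^s-|I|)\,\rho_t(\C_m).
\]
\end{proposition}

\begin{proof}
Let $T\in V_{m+2s}$. Write $T=\sum_{v\in[k]^s}T^v\otimes e_v$ with $T^v\in V_{m+s}$, and put $x_v=(T^v)_I$. If $x$ is uniform on $V_m^I$, then so is each $x+x_v$. By averaging, some $x$ satisfies
\[
 \tau_I(x)+\sum_{v\in[k]^s}\tau_I(x+x_v)\le(k^s+1)\bar\tau_I.
\]
This $x$ is the common summand. Choose tensors $R,R^v\in V_{m+s}$ of minimum rank subject to $R_I=x$ and $(R^v)_I=x+x_v$. Put
\[
 T'=\sum_v(R+R^v)\otimes e_v
 =R\otimes(e_1+\cdots+e_k)^{\otimes s}+\sum_vR^v\otimes e_v.
\]
The second expression shows that $\rk T'\le(k^s+1)\bar\tau_I$. Since $(R+R^v)_I=x_v$, the slices of $T+T'$ indexed by $(w,v)$ with $w\in I$ vanish. The other $k^s(k^s-|I|)$ slices lie in $V_m$, and each has rank at most $\rho_t(\C_m)$. Subadditivity gives the stated bound.
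\end{proof}

We next find a set $I$ for which $\bar\tau_I$ is close to the counting bound for $|I|$ slices.

\begin{proposition}\label{prop:average}
There is $\theta=\theta(k)\in(0,1)$ with the following property. Let $\eps$ and $\alpha$ be as in Theorem~\ref{thm:entropy}. For all $m,s,t\ge1$ there is $I\subseteq[k]^s$ such that
\[
 |I|\ge\bigl((1-\eps)\alpha-\theta^s\bigr)k^s
 \qquad\text{and}\qquad
 \bar\tau_I\le tk^{m+s}\Bigl(\frac{\alpha}{t+\lambda m}+\theta^{s/2}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $N=tk^m$. The vector $\xi=\xi_{t,p}$ satisfies
\begin{equation}\label{eq:xi}
 H(\xi)\ge p\log\frac{2^t-1}{p}\ge p\Bigl(t-1+\log\frac1p\Bigr)\ge pt.
\end{equation}
By continuity, we may choose $p\in(0,1/2]$ so that $M^mH(\xi)=\alpha N$. Then~\eqref{eq:xi} gives $p\le\alpha(k/M)^m\le2^{-\lambda m-1}$. Using~\eqref{eq:xi} again, we get $H(\xi)\ge p(t+\lambda m)$. The random tensor $Y=\sum_{x\in X_m}\xi_x\otimes x$ has a $G_m$-invariant law. By the last estimate and Theorem~\ref{thm:entropy},
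\begin{equation}\label{eq:Y}
 \E\rk Y\le pM^m\le\frac{\alpha N}{t+\lambda m},\qquad H(Y)\ge(1-\eps)\alpha N.
\end{equation}

Let $b_2=e_1+e_2$, and let $b_i=e_i$ for $i\ne2$. Take independent copies $Y^u$ of $Y$, for $u\in[k]^s$, and put
\[
 U=\sum_{u\in[k]^s}Y^u\otimes b_{u_1}\otimes\cdots\otimes b_{u_s}\in V_{m+s}.
\]
Then $\E\rk U\le k^s\,\E\rk Y$. Since $b_1,\ldots,b_k$ is a basis, $H(U)=k^sH(Y)$. Order the slices of $U$ lexicographically, with the first index most significant. Each $\mathbf U_w=(U_w\mid U_{<w})$ is a source on the irreducible $G_m$-module $V_m$. Put $h_w=H(\mathbf U_w)/N\in[0,1]$ and $\psi(h)=\sqrt{h(1-h)}$.

\begin{claim}\label{claim:polar}
There is $\theta=\theta(k)\in(0,1)$ such that $\sum_{w\in[k]^s}\psi(h_w)\le k^s\theta^s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:polar}]
We use induction on $s$, starting from $s=0$ and $U=Y$. The tensor at level $s+1$ is $\sum_iU^i\otimes b_i$, where $U^1,\ldots,U^k$ are independent copies of the tensor at level $s$. Its slice indexed by $(w,1)$ is $U^1_w+U^2_w$, and its slice indexed by $(w,i)$ is $U^i_w$ for $i\ge2$. The slices preceding $(w,1)$ carry the same information as $(U^1_{<w},\ldots,U^k_{<w})$. Write $h=h_w$. By~\eqref{eq:conserve} and Lemma~\ref{lem:growth}, applied to $\mathbf U_w$,
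\[
 h_{(w,1)}=h+\delta,\qquad h_{(w,2)}=h-\delta,\qquad h_{(w,i)}=h\quad(i\ge3),
\]
for some $\delta\ge\frac1{24}\min\{h,1-h\}$.

Suppose that $0<h<1$, and put $y=\delta/h$ and $z=\delta/(1-h)$. Since $h\pm\delta\in[0,1]$, we have $y,z\in[0,1]$. Also $\max\{y,z\}\ge1/24$. Hence
\begin{align*}
 \Bigl(\frac{\psi(h+\delta)+\psi(h-\delta)}{2\psi(h)}\Bigr)^2
 &=\frac14\Bigl(\sqrt{(1+y)(1-z)}+\sqrt{(1-y)(1+z)}\Bigr)^2\\
 &=\frac{1-yz+\sqrt{(1-y^2)(1-z^2)}}2\le1-\frac1{2304}.
\end{align*}
Put $\theta_0=\sqrt{1-1/2304}$ and $\theta=(2\theta_0+k-2)/k$. Then $\sum_i\psi(h_{(w,i)})\le k\theta\,\psi(h)$. This also holds for $h\in\{0,1\}$, because $\delta=0$ in that case. Summing over $w$ completes the induction.
\end{proof}

Let $I=\{w:h_w\ge1/2\}$. Since $\min\{h,1-h\}\le\psi(h)$, the claim gives
\[
 \sum_{w\notin I}h_w\le k^s\theta^s,\qquad \sum_{w\in I}(1-h_w)\le k^s\theta^s.
\]
By the chain rule and~\eqref{eq:Y}, we have $\sum_wh_w\ge(1-\eps)\alpha k^s$. Together with $|I|\ge\sum_{w\in I}h_w$, this proves the bound on $|I|$. Moreover, conditioning does not increase entropy, so
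\[
 H(U_I)\ge N\sum_{w\in I}h_w\ge N|I|-Nk^s\theta^s.
\]
By Lemma~\ref{lem:marton}, we can couple $U$ with a uniform $x\in V_m^I$ so that $\E\wt(U_I+x)\le Nk^s\theta^{s/2}$. Correcting the differing entries one at a time gives $\tau_I(x)\le\rk U+\wt(U_I+x)$. Taking expectations and using~\eqref{eq:Y} proves the bound on $\bar\tau_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Put $a_n=\sup_{t\ge1}\rho_t(\C_n)/B_t(n)$. By~\eqref{eq:rho}, we have $a_n\le1+\lambda n<\infty$. It suffices to prove that $\limsup a_n\le1$.

Fix $0<\eps<1/2$, and let $\alpha$ be given by Theorem~\ref{thm:entropy}. For large $n$, let $s$ be the least integer with $\theta^{s/2}\le n^{-2}$, and put $m=n-2s$. Then $s=\Theta(\log n)$ and $n/m\to1$.

\begin{itemize}
\item {\bf Case 1: $t>n^{3/2}$.} By~\eqref{eq:rho}, we have $\rho_t(\C_n)/B_t(n)\le1+\lambda n^{-1/2}$.

\item {\bf Case 2: $t\le n^{3/2}$.} Propositions~\ref{prop:common} and~\ref{prop:average} give
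\[
 \rho_t(\C_n)\le(1+k^{-s})\,tk^n\Bigl(\frac\alpha{t+\lambda m}+\frac1{n^2}\Bigr)
 +k^{2s}\bigl(1-(1-\eps)\alpha+n^{-4}\bigr)\,a_mB_t(m).
\]
Divide by $B_t(n)$ and use $(t+\lambda n)/(t+\lambda m)\le n/m$. We obtain
\[
 \frac{\rho_t(\C_n)}{B_t(n)}\le(1+k^{-s})\Bigl(\frac{\alpha n}m+\frac{n^{3/2}+\lambda n}{n^2}\Bigr)
 +\frac nm\bigl(1-(1-\eps)\alpha+n^{-4}\bigr)a_m.
\]
\end{itemize}
Neither bound depends on $t$. Consequently,
\begin{equation}\label{eq:recursion}
 a_n\le\max\Bigl\{1+o(1),\ \alpha+o(1)+\bigl(1-(1-\eps)\alpha+o(1)\bigr)a_m\Bigr\}.
\end{equation}
For large $n$ this implies $a_n\le\max\{2,\,1+(1-\alpha/4)a_m\}$, so the sequence $(a_n)$ is bounded by induction. Let $a$ be its upper limit. Since $m\to\infty$ with $n$, inequality~\eqref{eq:recursion} gives
\[
 a\le\max\{1,\ \alpha+(1-(1-\eps)\alpha)a\}.
\]
Hence $a\le1/(1-\eps)$. Letting $\eps\to0$ completes the proof.
\end{proof}

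\section{The entropy of a random sum of rank-one tensors}\label{sec:entropy}

We now prove Theorem~\ref{thm:entropy} by adding one tensor factor at a time. At distance $j$ from the last factor, the ratio of entropy to dimension is exponentially small in $j$. We show that adding two invariant vectors at such a ratio loses a fraction $O(1/j)$ of their entropy. This is not summable in $j$. However, each vector is seen through at least two sums, and the second sum reduces the loss to $O(j^{-3/2})$.

Until the proof of Theorem~\ref{thm:entropy}, we keep the notation $V$, $G$, $N$ of Section~\ref{sub:sources}. The \emph{loss} of a source $\bA$ is
\[
 \ell(\bA)=H(\bA^-)=2H(\bA)-H(\bA^+).
\]
We write $\bA^{-+}$ for $(\bA^-)^+$, and similarly for other signs.

\subsection{The loss in one sum}

We begin with sources whose conditional laws are close to cosets of subspaces. The subspace may depend on the conditioning.

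\begin{lemma}\label{lem:nearsub}
Let $\bB=(B\mid Y)$ be a source, and put $\Delta=\E_y\,d[B_y;B_y]$. Then
\[
 \ell(\bB)\le22\Delta+H(\bB)^2/N.
\]
\end{lemma}

\begin{proof}
For each $y$, Theorem~\ref{thm:PFR} gives a subspace $F=F_y$ such that $d_y:=d[B_y;\uni_F]\le\frac{11}2d[B_y;B_y]$. Let $(B'\mid Y')$ be an independent copy of $\bB$. The pair $(B'+B_y,\pi_FB_y)$ determines $\pi_FB'$. By~\eqref{eq:dist2} and Lemma~\ref{lem:semistable},
\begin{align*}
 H(B'\mid B'+B_y,Y')&\le H(\pi_FB_y)+H(B'\mid\pi_FB',Y')\\
 &\le2d_y+\frac{H(B_y)+2d_y}{N}H(\bB)\le4d_y+\frac{H(B_y)H(\bB)}N.
\end{align*}
The average of the left-hand side over $y$ is $\ell(\bB)$.
\end{proof}

\begin{proposition}\label{prop:loss}
Let $j\ge1$ be an integer. If $\bA$ is a source with $H(\bA)\le2^{-j}N$, then
\[
 \ell(\bA)\le\frac{300}j\,H(\bA).
\]
\end{proposition}

\begin{proof}
We first establish two relations that hold for every source $\bA$. Take four independent copies $(A_i\mid Z_i)$ of $\bA$, and put
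\[
 Q_1=A_1+A_2,\qquad Q_2=A_1+A_3,\qquad Q_3=A_2+A_3,
\]
\[
 \Sigma=(A_1+A_2+A_3+A_4,\,Z_1,Z_2,Z_3,Z_4).
\]
Then $Q_1+Q_2+Q_3=0$. Permuting the first three copies shows that the entropies $H(Q_i\mid\Sigma)$ are equal. Their common value is $\gamma:=H(\bA^{+-})=\ell(\bA^+)$. The pair $(Q_1,\Sigma)$ carries the same information as $(A_1+A_2,A_3+A_4,Z_1,\ldots,Z_4)$. Thus we may identify $\bA^{-+}$ with $(Q_2\mid Q_1,\Sigma)$, and
\[
 J:=\gamma-H(\bA^{-+})=I(Q_1;Q_2\mid\Sigma)\ge0.
\]
Applying~\eqref{eq:conserve} to $\bA^-$ gives $2\ell(\bA)=H(\bA^{-+})+\ell(\bA^-)$, that is,
\begin{equation}\label{eq:fibring}
 2\ell(\bA)=\ell(\bA^+)+\ell(\bA^-)-J.
\end{equation}

\begin{claim}\label{claim:BSG}
We have $\ell(\bA^{-+})\le66J+4H(\bA)^2/N$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:BSG}]
Let $Q_2',Q_2''$ be conditionally independent copies of $Q_2$ given $(Q_1,\Sigma)$. Put $Q_3'=Q_1+Q_2'$ and $Q_3''=Q_1+Q_2''$. Each of these four variables has entropy $\gamma$ given $\Sigma$. Each of the pairs $(Q_2',Q_2'')$ and $(Q_3',Q_3'')$ determines $Q_2'+Q_2''$. Together they carry the same information as $(Q_1,Q_2',Q_2'')$, whose entropy given $\Sigma$ is $\gamma+2(\gamma-J)$. So~\eqref{eq:submod} yields
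\[
 H(Q_2'+Q_2''\mid\Sigma)\le4\gamma-(3\gamma-2J)=\gamma+2J.
\]
For the source $\bB=\bA^{-+}$, the quantity $\Delta$ in Lemma~\ref{lem:nearsub} is therefore
\[
 \Delta=H(Q_2'+Q_2''\mid Q_1,\Sigma)-H(Q_2\mid Q_1,\Sigma)\le(\gamma+2J)-(\gamma-J)=3J.
\]
Since $H(\bA^{-+})\le2H(\bA)$, that lemma proves the claim.
\end{proof}

We now use induction on $j$. For $j\le300$ the assertion follows from $\ell(\bA)\le H(\bA)$. Let $j>300$, and write $h=H(\bA)$, $\ell=\ell(\bA)$, and $\eta=300/(j-1)$. The sources $\bA^+$, $\bA^-$, and $\bA^{--}$ have entropy at most $2h\le2^{-(j-1)}N$, so the induction hypothesis applies to them. By~\eqref{eq:fibring} and~\eqref{eq:conserve},
\begin{equation}\label{eq:J}
 J\le\eta\bigl(H(\bA^+)+H(\bA^-)\bigr)-2\ell=2(\eta h-\ell).
\end{equation}
Identity~\eqref{eq:fibring} for the source $\bA^-$ gives $2\ell(\bA^-)\le\ell(\bA^{-+})+\ell(\bA^{--})$. Insert this into twice~\eqref{eq:fibring}, and use Claim~\ref{claim:BSG}. We get
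\begin{align*}
 4\ell&\le2\ell(\bA^+)+\ell(\bA^{--})+\ell(\bA^{-+})-2J\\
 &\le\eta\bigl(2H(\bA^+)+H(\bA^{--})\bigr)+64J+2^{2-j}h.
\end{align*}
By~\eqref{eq:conserve},
\[
 2H(\bA^+)+H(\bA^{--})=4h-H(\bA^{-+})\le4h-H(\bA^-)=4h-\ell.
\]
Combining the last two displays with~\eqref{eq:J} gives $\eta\ell\le132(\eta h-\ell)+2^{2-j}h$, or
\[
 (132+\eta)\ell\le(132\eta+2^{2-j})h.
\]
Finally,
\[
 (132+\eta)\frac{300}j-132\eta=\frac{300\cdot168}{j(j-1)}\ge2^{2-j}.
\]
Hence $\ell\le300h/j$.
\end{proof}

\subsection{The loss in two sums}

The next lemma allows the two summands to have different laws and very different entropies.

\begin{lemma}\label{lem:asym}
Let $j\ge300$ be an integer, and put $q=\lceil2\log j\rceil$ and $\beta_j=300q/j$. Let $\bC=(C\mid Z)$ be a source with $H(\bC)\le2^{-j}N$, and let $B\in V$ be a random vector independent of $(C,Z)$. Then
\[
 H(C\mid B+C,Z)\le\beta_jH(\bC)+j^{-2}H(B).
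\]
\end{lemma}

\begin{proof}
Let $\bC_i$ be the sum of $i$ independent copies of $\bC$, conditioned on all the corresponding copies of $Z$. For $0\le a<q$ we have $H(\bC_{2^a})\le2^{q-j}N\le2^{-\lceil j/2\rceil}N$. By Proposition~\ref{prop:loss},
\[
 H(\bC_{2^{a+1}})\ge2(1-300/j)H(\bC_{2^a}).
\]
Iterating and using Bernoulli's inequality gives $H(\bC_{2^q})\ge2^q(1-\beta_j)H(\bC)$.

Put $\kappa=H(B+C\mid Z)-H(B)$. By~\eqref{eq:KV}, adding one more independent copy of $\bC$ to $B+\bC_i$ increases the conditional entropy by at most $\kappa$. Thus
\[
 H(\bC_{2^q})\le H(B+\bC_{2^q})\le H(B)+2^q\kappa.
\]
It follows that $\kappa\ge(1-\beta_j)H(\bC)-2^{-q}H(B)$. Since $H(C\mid B+C,Z)=H(\bC)-\kappa$ and $2^q\ge j^2$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:two}
There is an absolute constant $K$ with the following property. Let $j\ge1$ be an integer, and let $A,B,C\in V$ be independent random vectors with $G$-invariant laws. If each has entropy at most $h$, where $h\le2^{-j}N$, then
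\[
 H(C\mid A+C,B+C)\le Kj^{-3/2}h.
\]
\end{corollary}

\begin{proof}
For $j<300$ this is trivial once $K$ is large. For $j\ge300$, Lemma~\ref{lem:asym} gives $H(C\mid A+C)\le(\beta_j+j^{-2})h$. Apply the lemma again, now to the source $(C\mid A+C)$, whose entropy is also at most $h$. This gives
\[
 H(C\mid A+C,B+C)\le\bigl(\beta_j(\beta_j+j^{-2})+j^{-2}\bigr)h=O\bigl(j^{-2}\log^2j\bigr)h.\qedhere
\]
\end{proof}

We can now control the effect of one additional tensor factor.

\begin{proposition}\label{prop:step}
Let $Y^c$, $c\in P$, be independent copies of a random vector $Y\in V$ with a $G$-invariant law. If $MH(Y)\le2^{-j}N$ for an integer $j\ge1$, then
\[
 H\Bigl(\sum_{c\in P}Y^c\otimes c\Bigr)\ge\bigl(1-kKMj^{-3/2}\bigr)MH(Y).
\]
\end{proposition}

\begin{proof}
Put $Y^*=\sum_cY^c\otimes c$ and $h=MH(Y)$. For $Q\subseteq P$, write $Y^Q=\sum_{c\in Q}Y^c$. This vector has an invariant law and entropy at most $h$. Corollary~\ref{cor:two}, applied to $Y^{Q\setminus Q'}$, $Y^{Q'\setminus Q}$, and $Y^{Q\cap Q'}$, gives
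\begin{equation}\label{eq:intersect}
 H(Y^{Q\cap Q'}\mid Y^Q,Y^{Q'})\le Kj^{-3/2}h\qquad(Q,Q'\subseteq P).
\end{equation}

Fix $c\in P$. Choose a basis $\varphi_1,\ldots,\varphi_k$ of the dual of $\F^k$ with $\varphi_i(c)=1$ for all $i$. Put $Q_i=\{c'\in P:\varphi_i(c')=1\}$. Then $Q_1\cap\cdots\cap Q_k=\{c\}$, and each $Y^{Q_i}=(\mathrm{id}\otimes\varphi_i)Y^*$ is determined by $Y^*$. By the chain rule and~\eqref{eq:intersect},
\[
 H(Y^c\mid Y^*)\le\sum_{i=2}^kH\bigl(Y^{Q_1\cap\cdots\cap Q_i}\bigm|Y^{Q_1\cap\cdots\cap Q_{i-1}},Y^{Q_i}\bigr)\le kKj^{-3/2}h.
\]
Summing over $c$, we conclude that
\[
 H(Y^*)=h-H\bigl((Y^c)_{c\in P}\bigm|Y^*\bigr)\ge h-MkKj^{-3/2}h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Choose an integer $j_0\ge1$ with $2kKM\sum_{j\ge j_0}j^{-3/2}\le\eps$, and put $\alpha=2^{-j_0}/M$. Let $Y_0=\xi$. For $1\le i\le m$, let $Y_i=\sum_{x\in X_i}\xi_x\otimes x\in V_i$, where the $\xi_x$ are independent copies of $\xi$. The law of $Y_i$ is invariant under $G_i$, which acts irreducibly on $V_i$. Moreover, $Y_{i+1}$ has the law of $\sum_{c\in P}Y_i^c\otimes c$, where the $Y_i^c$ are independent copies of $Y_i$.

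By hypothesis, $H(Y_i)\le M^iH(\xi)\le\alpha(k/M)^{m-i}\dim V_i$. Since $k/M\le2/3<2^{-1/2}$,
\[
 MH(Y_i)\le2^{-j_i}\dim V_i,\qquad\text{where }j_i=j_0+\lfloor(m-i)/2\rfloor.
\]
Each integer occurs at most twice among the $j_i$. Applying Proposition~\ref{prop:step} for $i=0,\ldots,m-1$ therefore gives
\[
 \frac{H(Y_m)}{M^mH(\xi)}\ge\prod_{i=0}^{m-1}\bigl(1-kKMj_i^{-3/2}\bigr)\ge1-2kKM\sum_{j\ge j_0}j^{-3/2}\ge1-\eps.\qedhere
\]
\end{proof}

\section{Exclusive-or sums of products}\label{sec:boolean}

It remains to translate Theorem~\ref{thm:main} into the language of Boolean functions.

\begin{proof}[Proof of Theorem~\ref{thm:esop}]
Take $k=2$, so that $M=3$ and $\lambda=\log\frac32$. Identify $\F^2$ with the space of functions $\{0,1\}\to\F$. Its three nonzero elements are $1$, $x$, and $\bar x$. Then $(\F^2)^{\otimes n}$ is the space of Boolean functions of $n$ variables, and $X_n$ is the set of products. By Section~\ref{sub:radii}, the least number of products shared by ESOPs for $f_1,\ldots,f_t$ is the rank of the tensor $(f_1,\ldots,f_t)$. Hence $L_t(n)=\rho_t(\C_n(2))$.

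Part (ii) now follows from Theorem~\ref{thm:main}; for $t=n$ we use $1+\log\frac32=\log3$. Part (i) is the case $t=1$, and the assertion about almost every function follows from Theorem~\ref{thm:main}(i).
\end{proof}

The same identification applies to $k$-valued inputs. A literal is then the indicator function of a condition $x_i\in S$, with $\varnothing\ne S\subseteq[k]$, and $X_n$ is the set of products of such literals. Theorem~\ref{thm:main} thus gives the following result.

\begin{corollary}
For fixed $k\ge2$, the maximum length of a shortest ESOP for a function $[k]^n\to\F$ is
\[
 (1+o(1))\,\frac{k^n}{n\log\bigl((2^k-1)/k\bigr)}.
\]
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We determined the leading term of the Shannon function for exclusive-or sums of products, with any number of outputs and any fixed input alphabet. Equivalently, the maximum rank of $t\times k\times\cdots\times k$ tensors over $\F$ asymptotically equals the counting bound as the number of factors grows. An entropy estimate shows that a constant fraction of the slices of a random tensor can be matched at nearly optimal cost. A common summand transfers this to every tensor, at a relative cost that tends to zero.

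Three questions remain. First, the proof does not give an efficient algorithm for finding the short representations. Second, Claim~\ref{claim:BSG} uses characteristic two, and we have not treated fields other than $\F$. Third, the recursion sets aside logarithmically many tensor factors at each step, so it says nothing about a fixed number of factors, such as the format $n\times n\times n$.

\end{document}
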